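\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tO}{\tilde{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\ted}{\mathsf{ted}}
\newcommand{\Prune}{\mathsf{Prune}}
\newcommand{\Tidy}{\mathsf{Tidy}}
\newcommand{\Left}{\mathsf{Left}}
\newcommand{\Right}{\mathsf{Right}}
\newcommand{\Lift}{\mathsf{Lift}}
\newcommand{\Cover}{\mathsf{Cover}}
\newcommand{\Sweep}{\mathsf{Sweep}}
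\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}

\title{Near-Linear-Time Approximation Schemes for\\ Circle Graphs and Sparse Tree Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ weighted chords of a circle, how heavy can a set of pairwise disjoint chords be? This is the maximum weight independent set problem in circle graphs, which appears in VLSI routing, graph drawing, and RNA structure prediction. It has been studied since 1973, and its worst-case running time has stood at $O(n^2)$ for more than three decades. To our knowledge, not even a constant-factor approximation was known in strongly subquadratic time. Tree matching has a similar bottleneck. With $r$ matching pairs of positions, the longest common subsequence of two strings of length $n$ can be found in $\tO(n+r)$ time (Hunt and Szymanski, 1977), but the known algorithms for two trees need at least quadratic time even when $r=O(n)$.

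We show that both bottlenecks disappear if an error of $\eps$ is allowed. For circle graphs, we compute a $(1-\eps)$-approximate maximum weight independent set in $\tO(n/\eps^2)$ time and a $(1+\eps)$-approximate minimum weight vertex cover in $\tO(n/\eps^4)$ time. The algorithms extend to circle trapezoid graphs and polygon-circle graphs. In particular, a maximum-score RNA folding over $r$ candidate base pairs with arbitrary nonnegative scores can be approximated in $\tO(r/\eps^2)$ time.

For two ordered forests with $r$ candidate pairs of nodes, we approximate the heaviest common subforest within $1-\eps$, and the weighted tree edit distance over these pairs within $1+\eps$, in $\tO((n+r)/\eps^2)$ time. All the algorithms are deterministic and use only sorting and orthogonal range searching as subroutines.
\end{abstract}

\section{Introduction}

A \emph{circle graph} is the intersection graph of a set of chords of a circle. Its independent sets are the non-crossing matchings that can be formed from the chords. Finding a heavy one is the task of choosing the nets to be routed on a single layer of a channel~\cite{Sup87}, or the edges to be drawn outside a circular layout~\cite{KN18}. It is also the task of choosing the base pairs of an RNA secondary structure when each possible pair has a score~\cite{NJ80,DWB06}. The complementary problem, minimum weight vertex cover, asks for the cheapest way to remove the pseudoknots from a given structure~\cite{SRHK08}. Throughout the paper, the input is the list of chords and not the graph, which may have quadratically many edges.

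Gavril~\cite{Gav73} solved the independent set problem for $n$ chords in $O(n^3)$ time, and Supowit~\cite{Sup87} and Asano, Imai, and Mukaiyama~\cite{AIM91} lowered this to $O(n^2)$. Later algorithms run in $O(nd)$ time, where $d$ is the density of the chord diagram~\cite{AAH92,Val03}, or, without weights, in $O(n\min\{d,\alpha\})$ time, where $\alpha$ is the independence number~\cite{NG10}. Both parameters can be linear in $n$. Bose et al.~\cite{BCK22} single out the absence of an $O(n^{2-\gamma})$-time algorithm and use the problem as a source of hardness for other geometric graph classes. The clique problem has fared much better: it takes $O(n\log^2 n)$ time, as shown by Tiskin~\cite{Tis15} without weights and recently by Koo and Moschetti~\cite{KM26} with weights.

Nested structures cause the same difficulty in tree comparison. For two strings with $r$ matching pairs of positions, a longest or heaviest common subsequence can be found in $\tO(n+r)$ time~\cite{HS77,JV92}. Mozes, Tsur, Weimann, and Ziv-Ukelson~\cite{MTWZ09} studied the analogous problem for ordered trees $F$ and $G$. They obtained running times of $\tO(r\cdot\mathrm{height}(F)\cdot\mathrm{height}(G))$ and $\tO(Lr)$, where $L$ is the size of the largest common subforest. Even if no label repeats within a tree, so that $r\le n$, these bounds are at least quadratic in the worst case.

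Does approximation bring these problems down to near-linear time? For circle graphs, splitting at the median and keeping the best level of the recursion gives an $O(\log n)$ factor in $\tO(n)$ time, and we know of no better published guarantee in strongly subquadratic time. For RNA folding of a sequence of length $n$, Saha~\cite{Sah17} achieves additive error $\eps n$ in $\tO(n^2/\eps)$ time, while linear-time beam search~\cite{HZD19} comes without a guarantee. For unit-cost tree edit distance, a $(1+\eps)$-approximation is known in $\tO_\eps(n^2)$ time~\cite{BGHS19}, and Hu, Kociumaka, Nogler, and Saha~\cite{HKNS26} recently gave a randomized $(\log n)^{O(1/\gamma)}$-approximation in $O(n^{1+\gamma})$ time. Neither of these two results exploits a small value of $r$.

\paragraph{Contributions.}
We answer the question affirmatively. The $\tO$ notation hides factors polylogarithmic in the input size and in $1/\eps$. For the statements with integer budgets or costs in Section~\ref{sec:trees}, it also hides factors polylogarithmic in the largest of these integers.

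\begin{itemize}
\item \textbf{Independent set in near-linear time.}
Our main result is a deterministic $(1-\eps)$-approximation of the maximum weight independent set of a circle graph in $\tO(n/\eps^2)$ time (Theorem~\ref{thm:mis}). It applies more generally to convex hulls of unions of circular arcs, in $\tO(N/\eps^2)$ time for $N$ arcs in total. This includes circle trapezoid graphs~\cite{FMW97} and polygon-circle graphs. For RNA folding with $r$ scored candidate pairs, the time is $\tO(r/\eps^2)$ (Corollary~\ref{cor:rna}).

\item \textbf{An approximate Hunt--Szymanski algorithm for trees.}
Given two ordered forests with $n$ nodes and $r$ weighted candidate pairs, we find a $(1-\eps)$-approximate heaviest common subforest in $\tO((n+r)/\eps^2)$ time (Corollary~\ref{cor:lcs}). The same algorithm gives a $(1+\eps)$-approximation of the weighted tree edit distance when only the candidate pairs may be matched (Corollary~\ref{cor:ted}). For instance, the insertion--deletion distance of two forests in which every label occurs $\tO(1)$ times can be approximated in $\tO(n/\eps^2)$ time.

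\item \textbf{Vertex cover.}
For all the graph classes of the first item, we compute a $(1+\eps)$-approximate minimum weight vertex cover in $\tO(N/\eps^4)$ time (Theorem~\ref{thm:vc}).
\end{itemize}

\paragraph{Discussion and Open Problems.}
We do not obtain a faster exact algorithm. Setting $\eps=1/(n+1)$ makes an unweighted scheme exact, so a running time of $\tO(n/\eps^{1-\gamma})$ would solve the exact problem in strongly subquadratic time. Whether $\tO(n/\eps)$ is attainable remains open. Our result is unlikely to extend to outerstring graphs, which are a standard generalization of circle graphs. The reduction of Bose et al.~\cite{BCK22} from CNF-SAT produces outerstring instances whose target solution size is the number of clauses, so a scheme as fast as ours would refute the Strong Exponential Time Hypothesis. Finally, our RNA result assumes that the score is a sum over base pairs, and it does not cover energy models with loop penalties.

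\subsection{Technical Overview}

Cut the circle open, so that chords become intervals, and let $f(x,y)$ be the optimum within the interval $(x\dd y]$. For fixed $x$, the function $f(x,\cdot)$ is nondecreasing. Up to a factor $1+\delta$, it is therefore determined by the $T=\tO(1/\delta)$ places where it passes a power of $1+\delta$. Sparsifying monotone functions in this way is a classical tool for approximation schemes~\cite{IK75,HKLOS14}. Our representation, a family of inclusion-minimal intervals for each value scale, is close to the covering families that Gawrychowski and Janczewski~\cite{GJ21} use for dynamic longest increasing subsequences.

The obstacle is the accumulation of errors. The value of a chord depends on the values of the chords nested in it, and a solution can have nesting depth $\Theta(n)$. Rounding at every step forces $\delta\approx\eps/n$, and then nothing is saved.

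\paragraph{Circle graphs.}
We split the line at its midpoint $m$ and recursively compute rounded descriptions of both halves. In any independent set, the chords that pass over $m$ form a nested sequence. Every other chord lies between two consecutive endpoints of this sequence, within one half. We run a dynamic program over the chords that pass over $m$, and we \emph{never round its values}. Only the stretches between consecutive endpoints are approximated. These stretches are disjoint, so their relative errors do not compound, however long the sequence is.

Once the value of a chord is known, we extend the chord in $O(T)$ ways to the left and in $O(T)$ ways to the right. We store the $O(T^2)$ resulting intervals in a range searching structure, where enclosing chords find them with one query. Rounding takes place only when the recursion moves up a level, so $\delta\approx\eps/\log n$ suffices.

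\paragraph{Tree matching.}
Here a heavy path~\cite{ST83,Kle98} of the first forest plays the role of the midpoint. The matched nodes on the path form a nested sequence, and again we keep their values unrounded. The new difficulty is that the stretch between two matched nodes depends on \emph{both} of them, because they determine which light subtrees are available. We therefore use divide and conquer along the path, in the spirit of sparse dynamic programming~\cite{EGGI92}. The outer pair is extended inwards to a splitting node, the inner pair is extended outwards to the same node, and a range query joins the two.

To approximate the edit distance as well as the similarity, we round both the weight that a partial solution gains and the weight that it misses in the first forest. The second quantity is additive over the nodes of that forest, so the same analysis applies to it.

\paragraph{Vertex cover.}
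An approximate independent set yields an approximate vertex cover when the total weight is comparable to the optimal cover. Earlier work on geometric graphs~\cite{BHR11,Har20,BC25} reaches this situation through the linear program of Nemhauser and Trotter~\cite{NT75}. We follow the same plan with two greedy passes in place of the linear program.

\section{Preliminaries}\label{sec:prelim}

For integers $x\le y$, we write $(x\dd y]=\{x+1,\dots,y\}$ and $[x\dd y]=\{x,\dots,y\}$. The interval $(a\dd b]$ is \emph{inside} $(x\dd y]$ if $x\le a\le b\le y$. We use the following standard data structure.

\begin{fact}[Dynamic range trees~\cite{WL85}]\label{fct:range}
A set of weighted points in the plane can be maintained deterministically under insertions and deletions, with queries that return a heaviest point in an axis-parallel rectangle or report that there is none, in polylogarithmic time per operation.
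\end{fact}

By viewing $(a\dd b]$ as the point $(a,b)$, we can thus find a heaviest stored interval inside a query interval in $\tO(1)$ time.

\paragraph{Approximate values.}
Fix $\delta\in(0,1)$ and let $\rho=1+\delta$. Each subproblem has a \emph{budget} $B$, an upper bound on its values that is either an integer or $\infty$. Let $U\ge2$ be an upper bound on all values and all finite budgets.

\begin{definition}
For nonnegative integers $t,v\le B$ and $h$, we write $t\succeq_h v$ if $t\ge\rho^{-h}v$ and, in case $B$ is finite, also $B-t\le\rho^{h}(B-v)$.
\end{definition}

The next fact is immediate from the definition.

\begin{fact}\label{fct:rel}
\begin{enumerate}
\item We have $v\succeq_0v$. The relation $t\succeq_hv$ is preserved when $t$ or $h$ increases.
\item If $t'\succeq_1t$ and $t\succeq_hv$, then $t'\succeq_{h+1}v$.
\item If $t_1\succeq_hv_1$ with budget $B_1$ and $t_2\succeq_hv_2$ with budget $B_2$, then $t_1+t_2\succeq_hv_1+v_2$ with budget $B_1+B_2$.
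\end{enumerate}
\end{fact}

Let $\langle z\rangle$ be the integer $z\ge0$ with all but its $\lceil\log_2(1/\delta)\rceil+1$ most significant bits set to zero. Then $\langle z\rangle\le z\le\rho\langle z\rangle$. The \emph{class} of a value $t$ is $\langle t\rangle$ if $B=\infty$, and the pair $(\langle t\rangle,\langle B-t\rangle)$ otherwise. Values $t,t'$ of the same class satisfy $t'\succeq_1t$. Both coordinates of the pair are monotone in $t$, so for any fixed budget the number of classes is at most
\[T=O(\delta^{-1}\log U).\]

\paragraph{Pieces, covers, and fans.}
In both of our problems, there are \emph{items}, each with a positive integer weight and a nonempty interval called its \emph{span}. A subproblem specifies which sets of items are \emph{solutions}, and the empty set is always one. A solution is inside an interval if all its spans are.

A \emph{piece} is a triple $\pi=(a,b,S)$, where $S$ is a solution inside $(a\dd b]$. Its \emph{value} is the total weight $w(S)$, and we write $a(\pi)=a$ and $b(\pi)=b$. The piece is inside an interval if $(a\dd b]$ is. For $b\le a'$, let $(a,b,S)\circ(a',b',S')=(a,b',S\cup S')$.

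We do not store $S$ explicitly. A piece records its endpoints, its exact value, the smallest interval containing its spans, pointers to the pieces from which it was assembled, and at most one new item. The parts of a piece always have disjoint solutions. Hence a traversal that skips empty solutions visits each record at most once, and a final solution can be listed within the time spent on creating the records.

\begin{definition}\label{def:cover}
Consider a collection $\cP$ of pieces of a subproblem.
\begin{itemize}
\item $\cP$ is an \emph{$h$-cover} if, for every interval $(x\dd y]$ and every nonempty solution $S$ inside it, some piece of $\cP$ inside $(x\dd y]$ has value $\succeq_hw(S)$.
\item $\cP$ is a \emph{right $h$-fan at $x$} if all its pieces have left endpoint $x$ and, for every $y\ge x$ and every solution $S$ inside $(x\dd y]$, possibly empty, some piece of $\cP$ inside $(x\dd y]$ has value $\succeq_hw(S)$.
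\end{itemize}
A \emph{left $h$-fan at $y$} is defined symmetrically, with common right endpoint $y$.
\end{definition}

The operation $\Prune(\cP)$ groups the pieces by the class of their value. Within each class, it keeps one piece for each interval that has no other interval of the class inside it.

\begin{lemma}\label{lem:prune}
$\Prune(\cP)$ can be computed in $\tO(|\cP|)$ time. It has at most $T$ pieces with any given left endpoint, and at most $T$ with any given right endpoint. Moreover:
\begin{enumerate}
\item Pruning turns an $h$-cover into an $(h+1)$-cover, and an $h$-fan into an $(h+1)$-fan.
\item Given a pruned $h$-cover $\cP$ and an integer $x$, one can compute in $\tO(T)$ time a right $(h+1)$-fan $\Right(\cP,x)$ and a left $(h+1)$-fan $\Left(\cP,x)$ at $x$, each with at most $T+1$ pieces.
\end{enumerate}
\end{lemma}
\begin{proof}
Scan each class by decreasing left endpoint, breaking ties by increasing right endpoint. Keep a piece if its right endpoint is smaller than all those seen before. In the resulting list, both endpoints are strictly monotone, which gives the size bounds. Every discarded piece has a kept piece of the same class inside it, so the first claim follows from Fact~\ref{fct:rel}(2).

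To obtain $\Right(\cP,x)$, use binary search in each class to find the piece with the smallest right endpoint among those with left endpoint at least $x$. Move its left endpoint to $x$. Finally, add the piece $(x,x,\emptyset)$, which serves the empty solution. For a nonempty solution $S$ inside $(x\dd y]$, the cover has a piece inside $(x\dd y]$ of value $\succeq_hw(S)$. The piece selected from the same class ends no later, and its value is $\succeq_{h+1}w(S)$. Left fans are symmetric.
\end{proof}

\section{Independent Set in Near-Linear Time}\label{sec:mis}

An \emph{object} is the convex hull of a nonempty finite union of disjoint closed arcs of a circle, where an arc may be a single point. A chord is given by two arcs, as is a circle trapezoid, and an inscribed $k$-gon by $k$ arcs. The input consists of $n$ objects with nonnegative real weights and $N$ arcs in total. Arcs of different objects may overlap or share endpoints.

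Cut the circle at a point that is not an endpoint of an arc, splitting every arc that contains this point. Replace the endpoints by their ranks, giving equal ranks to equal endpoints. Each object becomes a sequence of \emph{blocks} $[s_1\dd e_1],\dots,[s_k\dd e_k]$ within $(0\dd M]$, where $e_i<s_{i+1}$ and $M=2N+2$. Its \emph{span} is $(s_1-1\dd e_k]$, and its \emph{gaps} are the intervals $(e_i\dd s_{i+1}-1]$ for $i<k$.

\begin{fact}\label{fct:model}
Two objects are disjoint if and only if their spans are disjoint or the span of one is inside a gap of the other.
\end{fact}
\begin{proof}
Objects $o$ and $o'$ are disjoint exactly when all arcs of $o'$ lie in a single component of the circle minus the arcs of $o$. Such a component is either a gap of $o$ or the part of the circle outside the span of $o$. If $o'$ lies in the latter, then either it lies on one side of the span of $o$, so that the spans are disjoint, or it has blocks on both sides, so that the span of $o$ is inside a gap of $o'$. Conversely, in each of the stated configurations, one object lies in a single component of the complement of the other.
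\end{proof}

For now, assume that the weights are positive integers. The subproblem $(\ell\dd r]$ has as items the objects with span inside $(\ell\dd r]$, and as solutions their independent sets. All budgets in this section are $\infty$. If $r-\ell\ge2$, let $m=\lfloor(\ell+r)/2\rfloor$. An object of the subproblem with span $(a\dd b]$ is \emph{central} if $a<m<b$. Every other object belongs to exactly one of the subproblems $(\ell\dd m]$ and $(m\dd r]$.

Algorithm~\ref{alg:cover} computes a pruned cover of a subproblem. The collection $\cC$ is kept in the structure of Fact~\ref{fct:range}, with exact values, and is pruned only in the last line.

\begin{algorithm}[ht]
\caption{$\Cover(\ell,r)$}\label{alg:cover}
\If{$r=\ell+1$}{
  \Return $\{(\ell,r,\{o\})\}$ for a heaviest object $o$ of the subproblem, or $\emptyset$ if there is none\;
}
$m:=\lfloor(\ell+r)/2\rfloor$;\quad $\cL:=\Cover(\ell,m)$;\quad $\cR:=\Cover(m,r)$\;
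$\cC:=\cL\cup\cR\cup\{\sigma\circ\tau:\sigma\in\Left(\cL,m),\ \tau\in\Right(\cR,m)\}$\;\label{ln:init}
\ForEach{central object $o$, in order of increasing span length}{
  Let $(a\dd b]$ be the span of $o$\;
  For each gap of $o$, select a most valuable piece of $\cC$ inside the gap, if there is one\;\label{ln:query}
  $\pi_o:=(a,b,S)$, where $S$ consists of $o$ and the solutions of the selected pieces\;
  $\cC:=\cC\cup\{\sigma\circ\pi_o\circ\tau:\sigma\in\Left(\cL,a),\ \tau\in\Right(\cR,b)\}$\;\label{ln:extend}
}
\Return $\Prune(\cC)$\;
\end{algorithm}

By Fact~\ref{fct:model}, every piece that the algorithm creates holds an independent set. Indeed, it only combines solutions inside disjoint intervals, and it only adds an object $o$ to solutions inside distinct gaps of $o$. The next lemma shows that the error does not depend on the number of central objects.

\begin{lemma}\label{lem:level}
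If $\cL$ and $\cR$ are $h$-covers of their subproblems, then $\Cover(\ell,r)$ returns an $(h+2)$-cover.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:prune}, it suffices to show that $\cC$ ends up as an $(h+1)$-cover. We prove a stronger statement. Let $S$ be a nonempty solution inside an interval $(x\dd y]$. \emph{As soon as line~\ref{ln:init} has been executed and all central objects of $S$ have been processed, $\cC$ contains a piece inside $(x\dd y]$ of value $\succeq_{h+1}w(S)$.} We use induction on the number of central objects in $S$.

Suppose that there are none. If $S$ lies within one half, then $\cL$ or $\cR$ contains a suitable piece. Otherwise, $x<m<y$, and $S$ splits into a solution of the left half inside $(x\dd m]$ and a solution of the right half inside $(m\dd y]$. The two $(h+1)$-fans at $m$ contain pieces $\sigma$ and $\tau$ for these solutions. By Fact~\ref{fct:rel}(3), $\sigma\circ\tau$ is as required.

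Now suppose that $S$ has a central object, and let $o$ be one with the longest span $(a\dd b]$. No other object of $S$ has $o$ inside one of its gaps, since it would be central and have a longer span. By Fact~\ref{fct:model}, $S$ therefore splits into
\begin{itemize}
\item the object $o$,
\item a set $S_L$ inside $(x\dd a]$ and a set $S_R$ inside $(b\dd y]$, and
\item a set $S_g$ inside $g$ for each gap $g$ of $o$.
\end{itemize}
Each $S_g$ has fewer central objects than $S$. All of them have shorter spans than $o$, so they are processed before $o$. By induction, the piece selected for $g$ in line~\ref{ln:query} has value $\succeq_{h+1}w(S_g)$ whenever $S_g$ is nonempty. Hence $\pi_o$ has value $\succeq_{h+1}w(o)+\sum_gw(S_g)$.

Since $a<m<b$, the set $S_L$ is a solution of the left half and $S_R$ is a solution of the right half. Thus $\Left(\cL,a)$ has a piece $\sigma$ inside $(x\dd a]$ of value $\succeq_{h+1}w(S_L)$, and $\Right(\cR,b)$ has a piece $\tau$ inside $(b\dd y]$ of value $\succeq_{h+1}w(S_R)$. The piece $\sigma\circ\pi_o\circ\tau$ is inserted in line~\ref{ln:extend}, lies inside $(x\dd y]$, and has value $\succeq_{h+1}w(S)$.
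\end{proof}

\begin{lemma}\label{lem:time}
The call $\Cover(0,M)$ takes $\tO(NT^2)$ time.
\end{lemma}
\begin{proof}
Passing each object down to the call in which it is central, or to its leaf, takes $\tO(N)$ time in total. The pieces returned by $\Cover(\ell,r)$ have endpoints in $[\ell\dd r]$, so there are at most $(r-\ell+1)T$ of them. Handling the collections $\cL$ and $\cR$ thus takes $\tO(NT)$ time per level of the recursion. In addition, each of the $O(N)$ calls creates $O(T^2)$ pieces in line~\ref{ln:init}. Each object is central in at most one call, where it causes one query per gap and creates $O(T^2)$ pieces. Inserting and pruning cost $\tO(1)$ time per piece.
\end{proof}

\begin{theorem}\label{thm:mis}
There is a deterministic algorithm that, given weighted objects with $N$ arcs in total and $\eps\in(0,1)$, computes in $\tO(N/\eps^2)$ time an independent set of weight at least $(1-\eps)\OPT$. For a circle graph given by $n$ chords, the running time is $\tO(n/\eps^2)$.
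\end{theorem}
\begin{proof}
Let $w_{\max}>0$ be the largest weight and let $\kappa=\eps w_{\max}/(2n)$. Replace each weight $w(o)$ by $w'(o)=\lfloor w(o)/\kappa\rfloor$, and discard the objects with $w'(o)=0$. Since $w_{\max}\le\OPT$, the new optimum $\OPT'$ satisfies $\kappa\OPT'\ge\OPT-n\kappa\ge(1-\eps/2)\OPT$. We may take $U=\lceil2n^2/\eps\rceil$.

Let $D=\lceil\log_2M\rceil$ and $\delta=\eps/(4D)$, so that $T=\tO(1/\eps)$. Objects whose span is the same single position intersect each other, so the base case of Algorithm~\ref{alg:cover} returns a $0$-cover. By Lemma~\ref{lem:level}, $\Cover(0,M)$ is a $2D$-cover. The solution $S$ of its most valuable piece satisfies
\[w(S)\ge\kappa w'(S)\ge\rho^{-2D}\kappa\OPT'\ge(1-\eps/2)^2\OPT\ge(1-\eps)\OPT.\]
Lemma~\ref{lem:time} bounds the running time.
\end{proof}

An RNA secondary structure is a set of pairs of positions in which no two pairs cross or share a position. If the positions are placed on a circle, this is exactly a set of disjoint chords. Restrictions on individual pairs, such as complementarity or a minimum hairpin length, are imposed by leaving pairs out.

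\begin{corollary}\label{cor:rna}
Given $r$ candidate base pairs with nonnegative scores, a secondary structure with at least $1-\eps$ times the maximum score can be found deterministically in $\tO(r/\eps^2)$ time.
\end{corollary}

\section{Sparse Tree Matching}\label{sec:trees}

Let $F$ be an ordered forest with $n$ nodes. A node $u$ is \emph{left of} $u'$ if it precedes $u'$ in preorder and is not its ancestor. We are given $r$ \emph{candidates}. A candidate $c$ consists of a node $u_c$, integers $p_c<q_c$, and a positive integer weight $w_c$. Its \emph{span} is $(p_c-1\dd q_c]$ and its \emph{interior} is $(p_c\dd q_c-1]$.

\begin{definition}
A set of candidates with distinct nodes is a \emph{mapping} if every two of its members $c,c'$ satisfy the following conditions.
\begin{enumerate}
\item If $u_c$ is a proper ancestor of $u_{c'}$, then the span of $c'$ is inside the interior of $c$.
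\item If $u_c$ is left of $u_{c'}$, then $q_c<p_{c'}$.
\end{enumerate}
\end{definition}

To compare $F$ with a second forest $G$, represent a pair of nodes $(u,v)\in F\times G$ by a candidate at $u$ whose integers are the positions of the two parentheses of $v$ in the parenthesis sequence of $G$. Mappings are then exactly the one-to-one correspondences that preserve ancestry and left-to-right order, as defined by Tai~\cite{Tai79}.

Each node $u$ also has an integer budget $\beta(u)\ge0$ that is at least the weight of every candidate at $u$. A set of nodes $H$ defines a subproblem whose solutions are the mappings that use only nodes of $H$. Its budget is $B(H)=\sum_{u\in H}\beta(u)$, and $r(H)$ denotes its number of candidates. We take $U=B(F)+2$. We prove the following.

\begin{theorem}\label{thm:trees}
There is a deterministic algorithm that, given $\eps\in(0,1)$, computes in $\tO((n+r)/\eps^2)$ time a mapping $S$ such that
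\[\OPT-w(S)\le\eps\cdot\min\{\OPT,\ B(F)-\OPT\},\]
where $\OPT$ is the maximum weight of a mapping.
\end{theorem}

We add a root with no candidates and budget $0$, so that $F$ is a tree, and we let $D=\lceil\log_2(n+2)\rceil$. We apply Fact~\ref{fct:rel}(3) to disjoint sets of nodes. A set of nodes that neither of the compared mappings uses contributes the true relation $0\succeq_00$, and a candidate $c$ that both use contributes $w_c\succeq_0w_c$ with budget $\beta(u_c)$.

The operation $\Tidy$ discards the pieces with empty solutions, shrinks every other piece to the smallest interval containing its spans, and then prunes. It turns an $h$-cover of $H$ into an $(h+1)$-cover. Every left endpoint in the result has the form $p_c-1$, so a tidy cover has at most $r(H)\,T$ pieces.

\subsection{Ranges of Subtrees}

Let $H_1,\dots,H_m$ be disjoint subtrees of $F$, listed from left to right, and let $H(i\dd j]=H_{i+1}\cup\dots\cup H_j$.

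\begin{lemma}\label{lem:ranges}
Given tidy $h$-covers of $H_1,\dots,H_m$, in $\tO((1+m+r(H(0\dd m]))\,T^2)$ time one can compute an $(h+2D)$-cover of $H(0\dd m]$ and a data structure for the following queries. Given $i\le j$ and $x$, it returns in $\tO(T^2)$ time a right or a left $(h+5D)$-fan at $x$ for $H(i\dd j]$, with at most $T$ pieces.
\end{lemma}
\begin{proof}
The case $m=0$ is trivial. Otherwise, build a balanced binary tree over the subtrees and compute a tidy cover for each of its ranges, bottom-up. Suppose that adjacent ranges $H'$ and $H''$, in this order, have tidy $g$-covers $\cP$ and $\cQ$. We claim that
\[\cQ\ \cup\ \{\pi\circ\sigma:\pi\in\cP,\ \sigma\in\Right(\cQ,b(\pi))\}\]
is a $(g+1)$-cover of $H'\cup H''$. Every node of $H'$ is left of every node of $H''$, so these pieces hold mappings. Consider a nonempty mapping inside $(x\dd y]$, with parts $S'$ in $H'$ and $S''$ in $H''$. If $S'$ is empty, then $\cQ$ has a suitable piece. Otherwise, let $z=\max_{c\in S'}q_c$. Then $S'$ is inside $(x\dd z]$ and $S''$ is inside $(z\dd y]$. The cover $\cP$ has a piece $\pi$ inside $(x\dd z]$ of value $\succeq_gw(S')$. As $b(\pi)\le z$, the fan at $b(\pi)$ has a piece $\sigma$ that ends by $y$ and has value $\succeq_{g+1}w(S'')$. This proves the claim.

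Applying $\Tidy$ gives a $(g+2)$-cover, and the whole step takes $\tO((1+r(H'\cup H''))T^2)$ time. The binary tree has height at most $D$. Hence all its covers are $(h+2D)$-covers, and the total time is as stated.

To answer a query for a right fan, split $(i\dd j]$ into at most $2D$ ranges of the binary tree and process them from left to right. Start with $\cP=\{(x,x,\emptyset)\}$, which is a $0$-fan for the empty set of nodes. For each range, with cover $\cQ$, replace $\cP$ by
\[\Prune\bigl(\{\pi\circ\sigma:\pi\in\cP,\ \sigma\in\Right(\cQ,b(\pi))\}\bigr).\]
By the argument above, with $z=x$ when $S'$ is empty, after $k$ steps $\cP$ is a right $(h+2D+1+k)$-fan for the union of the processed ranges. It has at most $T$ pieces, and each step takes $\tO(T^2)$ time. Finally, $2D+1+2D\le5D$. Left fans are symmetric.
\end{proof}

We denote the returned fans by $\Right(i,j;x)$ and $\Left(i,j;x)$.

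\subsection{Processing a Heavy Path}

Partition $F$ into \emph{heavy paths} by joining each internal node to a child with the largest subtree. Every root-to-leaf path meets at most $D$ heavy paths, because the subtree size at least halves whenever it leaves one.

Fix a heavy path $u_1,\dots,u_k$, listed from its top to its leaf, and let $F_i$ be the subtree rooted at $u_i$. Let $H_1,\dots,H_m$ be the subtrees hanging off the path, from left to right. Those below $u_i$ form a range $H(\lambda_i\dd\mu_i]$, where
\[0=\lambda_1\le\dots\le\lambda_k=\mu_k\le\dots\le\mu_1=m.\]
For $i\le j$, the subtrees below $u_i$ and left of $u_j$ form $H(\lambda_i\dd\lambda_j]$, and those below $u_i$ and right of $u_j$ form $H(\mu_j\dd\mu_i]$. Assume that tidy $h$-covers of $H_1,\dots,H_m$ are available. We build the structure of Lemma~\ref{lem:ranges} and let $h'=h+5D$.

A \emph{path candidate} is a candidate at some $u_i$. For each path candidate $c$ at $u_i$, we maintain a piece $\pi_c$ of $F_i$ whose interval is the span of $c$ and whose mapping contains $c$. Initially, the mapping of $\pi_c$ consists of $c$ and the mapping of the most valuable piece of $\Right(\lambda_i,\mu_i;p_c)$ that ends by $q_c-1$. For a path candidate $c$ at $u_j$ and for $s\le j$, define
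\[\Lift(c,s)=\bigl\{\sigma\circ\pi_c\circ\tau:\ \sigma\in\Left(\lambda_s,\lambda_j;p_c-1),\ \tau\in\Right(\mu_j,\mu_s;q_c)\bigr\}.\]
These are at most $T^2$ pieces of $F_s$, and they can be computed in $\tO(T^2)$ time. We improve the pieces $\pi_c$ by calling $\Sweep(1,k)$, given in Algorithm~\ref{alg:sweep}.

\begin{algorithm}[ht]
\caption{$\Sweep(i_0,i_1)$}\label{alg:sweep}
\lIf{$i_0=i_1$}{\Return}
$s:=\lfloor(i_0+i_1)/2\rfloor+1$\;
$\Sweep(s,i_1)$\;
$\cC:=$ the union of $\Lift(c',s)$ over the candidates $c'$ at $u_s,\dots,u_{i_1}$\;\label{ln:lift}
\ForEach{$i\in[i_0\dd s-1]$ and candidate $c$ at $u_i$}{
  \ForEach{$\sigma\in\Right(\lambda_i,\lambda_s;p_c)$ and $\tau\in\Left(\mu_s,\mu_i;q_c-1)$ with $b(\sigma)\le a(\tau)$}{
    \If{$\cC$ has a piece inside $(b(\sigma)\dd a(\tau)]$}{
      Let $\pi$ be a most valuable such piece\;\label{ln:best}
      Let $S$ consist of $c$ and the mapping of $\sigma\circ\pi\circ\tau$\;
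      \lIf{$w(S)$ exceeds the value of $\pi_c$}{$\pi_c:=(p_c-1,q_c,S)$}
    }
  }
}
$\Sweep(i_0,s-1)$\;
\end{algorithm}

Each set $S$ formed by the algorithm is a mapping. Indeed, the nodes used by $\sigma$, $\pi$, and $\tau$ lie left of $F_s$, within $F_s$, and right of $F_s$, respectively. All of them are proper descendants of $u_i$, and the three intervals appear in this order inside the interior of $c$.

The pieces $\pi_{c'}$ read in line~\ref{ln:lift} have their final values. To see this, note that a candidate at $u_j$ is updated only by calls whose index range contains $j$. Those that enclose the current call make their updates to it before recursing into the half containing $j$, and those within $\Sweep(s,i_1)$ have already finished.

\begin{claim}\label{clm:path}
Let $c$ be a candidate at $u_i$, and let $S$ be a mapping of $F_i$ that contains $c$. The final value of $\pi_c$ is $\succeq_{h'}w(S)$, with budget $B(F_i)$.
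\end{claim}
\begin{proof}
We use downward induction on $i$. If $c$ is the only path candidate in $S$, then $S\setminus\{c\}$ is a mapping of $H(\lambda_i\dd\mu_i]$ inside the interior of $c$. The initial value of $\pi_c$ is then large enough.

Otherwise, let $c'$ be the topmost path candidate in $S\setminus\{c\}$, and let $u_j$ be its node. Consider the call of $\Sweep$ that separates $i$ from $j$, so that $i<s\le j$. The set $S\setminus\{c\}$ splits into five mappings $S_1,S_2,S',S_3,S_4$ that use, respectively,
\[H(\lambda_i\dd\lambda_s],\qquad H(\lambda_s\dd\lambda_j],\qquad F_j,\qquad H(\mu_j\dd\mu_s],\qquad H(\mu_s\dd\mu_i].\]
These sets of nodes appear from left to right, and $c'\in S'$. Let $x=\max_{e\in S_1}q_e$, or $x=p_c$ if $S_1$ is empty. Let $y=\min_{e\in S_4}p_e-1$, or $y=q_c-1$ if $S_4$ is empty. The mappings $S_1,S_2,S_3,S_4$ are then inside
\[(p_c\dd x],\qquad(x\dd p_{c'}-1],\qquad(q_{c'}\dd y],\qquad(y\dd q_c-1],\]
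respectively. The algorithm uses an $h'$-fan for each of these four parts: the first and the last when it processes $c$, and the middle two in $\Lift(c',s)$. Hence these fans contain pieces $\sigma_1,\dots,\sigma_4$ inside the four intervals, where $\sigma_t$ has value $\succeq_{h'}w(S_t)$. By induction, $\pi_{c'}$ has value $\succeq_{h'}w(S')$.

The piece $\sigma_2\circ\pi_{c'}\circ\sigma_3$ belongs to $\cC$ and is inside $(x\dd y]$, which in turn is inside $(b(\sigma_1)\dd a(\sigma_4)]$. For the pair $(\sigma_1,\sigma_4)$, line~\ref{ln:best} therefore finds a piece that is at least as valuable. Adding up the five parts, the candidate $c$, and the unused nodes $u_{i+1},\dots,u_{j-1}$ by Fact~\ref{fct:rel}(3) proves the claim.
\end{proof}

\begin{lemma}\label{lem:path}
Given tidy $h$-covers of $H_1,\dots,H_m$, a tidy $(h+6D)$-cover of $F_1$ can be computed in $\tO((k+m+r(F_1))\,T^2)$ time.
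\end{lemma}
\begin{proof}
After $\Sweep(1,k)$, take the union of the cover of $H(0\dd m]$ and the sets $\Lift(c,1)$ for all path candidates $c$. We show that this is an $h'$-cover of $F_1$. Let $S$ be a nonempty mapping inside $(x\dd y]$. If it has no path candidate, then the cover of $H(0\dd m]$ has a suitable piece. Otherwise, let $c$ be its topmost path candidate, at $u_j$. Then $S$ splits into a mapping of $H(0\dd\lambda_j]$ inside $(x\dd p_c-1]$, a mapping of $F_j$ containing $c$, and a mapping of $H(\mu_j\dd m]$ inside $(q_c\dd y]$. By Claim~\ref{clm:path} and the definition of fans, $\Lift(c,1)$ has a suitable piece. Applying $\Tidy$ gives an $(h'+1)$-cover, and $h'+1\le h+6D$.

Each path candidate takes part in $O(\log n)$ calls of $\Sweep$. In each of them, it causes two fan queries and $O(T^2)$ insertions into, or queries to, the structure of Fact~\ref{fct:range}. Together with Lemma~\ref{lem:ranges}, this gives the time bound.
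\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Set $\delta=\eps/(12D^2)$ and apply Lemma~\ref{lem:path} to all heavy paths, bottom-up. This yields a $6D^2$-cover of $F$. Let $S$ be the mapping of its most valuable piece, or the empty mapping if $r=0$. Since $\rho^{6D^2}\le e^{\eps/2}\le1+\eps$, we have
\[w(S)\ge(1-\eps)\OPT\qquad\text{and}\qquad B(F)-w(S)\le(1+\eps)(B(F)-\OPT),\]
which is the claimed guarantee. Over all heavy paths, the values $k+m$ sum to $O(n)$ and the values $r(F_1)$ sum to at most $rD$. As $T=\tO(1/\eps)$, the running time is $\tO((n+r)/\eps^2)$.
\end{proof}

\subsection{Common Subforests and Edit Distance}

From now on, $F$ and $G$ are ordered forests with $n$ nodes in total, and we are given a list of $r$ allowed pairs $(u,v)\in F\times G$.

\begin{corollary}\label{cor:lcs}
If the allowed pairs have nonnegative real weights, then a mapping with at least $1-\eps$ times the maximum weight can be found deterministically in $\tO((n+r)/\eps^2)$ time. In particular, this holds for the largest common subforest of two labeled forests, where $r$ is the number of pairs of nodes with equal labels.
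\end{corollary}
\begin{proof}
A single pair is a mapping, and a mapping has at most $n$ pairs. We may therefore scale the weights to integers of size $O(n/\eps)$ as in the proof of Theorem~\ref{thm:mis}, losing a factor $1-\eps/2$. Let every budget be the largest scaled weight, and apply Theorem~\ref{thm:trees} with $\eps/2$. For labeled forests, the pairs with equal labels can be listed by sorting.
\end{proof}

For the edit distance, each node $z$ of either forest has an integer cost $d(z)\ge0$ of deleting or inserting it. Each allowed pair has an integer cost $d(u,v)\ge|d(u)-d(v)|$ of matching it. This inequality holds whenever the costs come from a metric on the labels and the empty symbol. The cost of a mapping is the total cost of its pairs and of the unmatched nodes, and $\ted(F,G)$ denotes the minimum cost of a mapping made of allowed pairs. If the allowed pairs are those with equal labels, at cost $0$, then this is the weighted insertion--deletion distance.

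\begin{corollary}\label{cor:ted}
A mapping of cost at most $(1+\eps)\,\ted(F,G)$ can be found deterministically in $\tO((n+r)/\eps^2)$ time.
\end{corollary}
\begin{proof}
We use the usual conversion of distance to similarity (see, e.g.,~\cite{NPS25}). Give each pair the weight $w(u,v)=d(u)+d(v)-d(u,v)$, and discard the pairs whose weight is not positive. Let $d(F)$ and $d(G)$ be the total node costs of the two forests. A mapping $S$ costs $d(F)+d(G)-w(S)$, so $\ted(F,G)=d(F)+d(G)-\OPT$.

The assumption on the costs gives $w(u,v)\le2\min\{d(u),d(v)\}$. Hence $\beta(u)=2d(u)$ is a valid budget, and $\OPT\le2d(G)$. Consequently,
\[B(F)-\OPT=2d(F)-\OPT\le2d(F)+2d(G)-2\OPT=2\,\ted(F,G).\]
Theorem~\ref{thm:trees}, applied with $\eps/2$, returns a mapping whose cost exceeds the optimum by at most $\eps\,\ted(F,G)$.
\end{proof}

\section{Vertex Cover}\label{sec:vc}

We return to the objects of Section~\ref{sec:mis}. We need to find neighbors in their intersection graph without constructing it. A \emph{scan} of an object $o$ against a set $Z\not\ni o$ reports neighbors of $o$ in $Z$ one at a time. After each report, the caller either deletes the reported object from $Z$ or ends the scan. The scan also ends when no neighbor is left.

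\begin{lemma}\label{lem:scan}
A sequence of operations in which each object is scanned, inserted into $Z$, and deleted from $Z$ at most once each can be performed in $\tO(N)$ time.
\end{lemma}
\begin{proof}
We claim that objects $o$ and $o'$ intersect if and only if one of the following holds.
\begin{enumerate}
\item Some block $[s\dd e]$ of $o$ and some block $[s'\dd e']$ of $o'$ satisfy $s'\le e$ and $s\le e'$.
\item Some gap $(e\dd s-1]$ of $o$ and some gap $(e'\dd s'-1]$ of $o'$ satisfy $e<e'<s<s'$ or $e'<e<s'<s$.
\end{enumerate}
In the first case, the objects share a point. If that case does not hold, list the blocks of both objects from left to right and group them into maximal runs from the same object. By Fact~\ref{fct:model}, the objects are disjoint exactly when there are at most three runs. The second condition gives four alternating positions, and hence at least four runs. Conversely, if there are at least four runs, then the gap between the first and third runs and the gap between the second and fourth satisfy the second condition.

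Store the blocks and the gaps of the objects of $Z$ as points in two instances of Fact~\ref{fct:range}. Each block or gap of $o$ defines at most two query rectangles, and the neighbors of $o$ are the owners of the points in these rectangles. A scan queries each rectangle repeatedly until it is empty. Every query finishes a rectangle, leads to a deletion, or ends a scan. There are thus $O(N)$ queries and $O(N)$ point updates in total.
\end{proof}

\begin{theorem}\label{thm:vc}
There is a deterministic algorithm that, given weighted objects with $N$ arcs in total and $\eps\in(0,1)$, computes in $\tO(N/\eps^4)$ time a vertex cover of their intersection graph whose weight is at most $1+\eps$ times the minimum.
\end{theorem}
\begin{proof}
Objects of weight $0$ can be put in the cover, so assume that all weights are positive. Let $C^*$ be an optimal cover, and let $\eta=\eps/5$.

\emph{First pass.} We run the algorithm of Bar-Yehuda and Even~\cite{BE81}. Each object has a residual weight, initially its weight, and $Z$ is initially empty. Scan the objects one by one against $Z$. When a neighbor $z$ of $o$ is reported, subtract the smaller of their residual weights from both. Delete $z$ if its residual weight is zero, and end the scan if that of $o$ is zero. If $o$ has positive residual weight after its scan, insert it into $Z$.

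The final set $Z$ is independent, so its complement $C$ is a vertex cover. The members of $C$ have residual weight zero, so $w(C)$ is at most twice the sum of the amounts chosen in the steps. Each step lowers the residual weight of $C^*$ by at least its amount. Hence $w(C)\le2w(C^*)$.

\emph{Second pass.} Give each $z\in Z$ a supply of $w(z)$ and each $o\in C$ a demand of $w(o)/\eta$. Scan the objects of $C$ against a copy of $Z$. When a neighbor $z$ of $o$ is reported, transfer as much as possible from the remaining supply of $z$ to the remaining demand of $o$. Delete $z$ when its supply is exhausted, and end the scan when the demand is met. Let $C_1\subseteq C$ be the objects whose demand is met, let $Z_0\subseteq Z$ be the exhausted objects, and let $K=(C\setminus C_1)\cup Z_0$.

If the demand of $o$ is not met, then all neighbors of $o$ in $Z$ are exhausted. Since $Z$ is independent, every edge with no endpoint in $C_1$ has both endpoints in $K$. Moreover, $w(Z_0)\le w(C)/\eta$, so
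\[w(K)\le(1+1/\eta)\,w(C)\le4w(C^*)/\eta.\]

\emph{Output.} Apply Theorem~\ref{thm:mis} with accuracy $\eta^2$ to the objects of $K$, obtaining an independent set $I$. Return $C_1\cup(K\setminus I)$, which is a vertex cover by the previous paragraph. The set $K\setminus C^*$ is independent, so $w(I)\ge(1-\eta^2)\,w(K\setminus C^*)$ and
\[w(K\setminus I)\le w(K\cap C^*)+\eta^2w(K)\le w(K\cap C^*)+4\eta\,w(C^*).\]
All neighbors of an object $o\in C_1\setminus C^*$ belong to $C^*$, so its demand $w(o)/\eta$ was met entirely by members of $C^*$. Their total supply is at most $w(C^*)$, and hence $w(C_1\setminus C^*)\le\eta\,w(C^*)$. As $C_1$ and $K$ are disjoint, the weight of the output is at most
\[w(C_1\cap C^*)+w(K\cap C^*)+5\eta\,w(C^*)\le(1+\eps)\,w(C^*).\]
The two passes take $\tO(N)$ time by Lemma~\ref{lem:scan}, and finding $I$ takes $\tO(N/\eta^4)$ time.
\end{proof}

\end{document}
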